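\documentclass[peerreview,letterpaper,11pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KL}[2]{\mathrm{KL}\left(#1\,\middle\|\,#2\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mmse}{mmse}

\begin{document}
\title{The Critical Dimension of Compression-Based Denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A good lossy compressor, run on noisy data at a distortion equal to the noise level, is known to behave like a sample from the posterior. We determine its denoising error at the other rates, for stationary random fields on $\ZZ^d$ in white Gaussian noise and compressors optimized for squared error. If $D(R,\sigma)$ is the distortion-rate function of the noisy field and pixels lie in $\R^m$, the worst good code of rate $R$ has mean squared error exactly $m\sigma^2+D-\sigma\,\partial^+_\sigma D$. Whether all good codes denoise alike turns out to depend on the dimension. For every ergodic hidden Markov field with $d\le2$, at every rate and noise level, all good codes have the same limiting error matrix, and the distortion-rate function is strictly convex. No mixing is assumed, and the Shannon lower bound need not be tight. For every $d\ge3$ we construct a finitely dependent Markov field and two good codes of the same rate, one of which recovers a component of the signal almost perfectly while the other discards it.
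\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a stationary ergodic random field on $\ZZ^d$, such as a time series ($d=1$), an image ($d=2$) or a video ($d=3$). We observe it in white Gaussian noise and compress the observation:
\[
X\ \longrightarrow\ Z=X+\sigma G\ \longrightarrow\ \boxed{\text{good lossy code of rate }R}\ \longrightarrow\ Y .
\]
All we know about the code is that it asymptotically minimizes the squared error between $Z$ and $Y$ at its rate. We ask whether this determines how close $Y$ is to $X$, and if so, what the error is. In contrast with indirect rate-distortion theory, the code is not designed with $X$ in mind, so a useful answer has to cover every good code.

Natarajan \cite{nat} proposed removing noise by compressing to the noise level. Donoho \cite{don} showed, for binary and Gaussian noise, that minimum complexity compression at that level behaves like posterior sampling. Weissman and Ordentlich \cite{wo} extended this to all good codes under additive noise on finite alphabets. Upper bounds for codebooks built from clean signals are given in \cite{zcj,nnb}, and estimation from compressed memoryless observations is studied in \cite{krg}.

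The closest work is that of Song, \"Ozg\"ur and Weissman \cite{sow}. For a general discrete memoryless channel they use the distortion $-\log p(z|y)$ at level $H(Z|X)$, and show under a mixing condition that every good code has exactly the loss of an independent posterior sample. They test the principle on images in Gaussian noise over a range of distortion levels, and leave the behavior at the other levels as an open problem.

The obstacle is that the results of \cite{wo,sow} come from an explicit solution of the rate-distortion problem, which is available because the Shannon lower bound is tight at the matched level. At lower rates that bound generally fails. Even the rate-distortion function of a binary symmetric Markov chain has no known formula beyond Gray's critical distortion \cite{gray}. One must therefore compare good codes without knowing what any of them looks like.

We prove three results in this regime.
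\begin{enumerate}
\item For every source, rate and noise level, the mean squared error (MSE) of the worst good code is given by a derivative of the distortion-rate function. At each rate, all good codes have this MSE outside a countable set of noise levels (Theorem~\ref{thm:formula}).
\item For hidden Markov fields with $d\le2$ there are no exceptional noise levels. Moreover all good codes have the same average response to the observation, and the same value of every quadratic loss (Theorem~\ref{thm:plane}). This also holds in any dimension when the excess entropy grows more slowly than the square root of the volume.
\item For $d\ge3$ these uniqueness statements fail, even for a finitely dependent Markov field. On a fixed component of the pixel, one good code has nearly zero error and another has nearly the error of the zero estimator (Theorem~\ref{thm:space}).
\end{enumerate}
Thus two is the critical dimension for the principle that optimality as a compressor determines performance as a denoiser. The mechanism is the one Imry and Ma \cite{im} found for magnets in a random field. On a cube of side $L$, the noise favors one way of compressing over another by a random amount of order $L^{d/2}$. Switching between the two costs of order $L^{d-1}$ nats along the boundary. Distinct optimal ways of compressing can coexist only if the second quantity dominates.

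\subsection{Organization}
Section~\ref{sec:prelim} gives the setting and the known results that we use. Section~\ref{sec:main} contains the three theorems. Section~\ref{sec:cases} works out examples, and Section~\ref{sec:compare} relates the proofs to statistical mechanics. The lemmas are proved in Appendix~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Conventions}
Let $[n]=\{1,\dots,n\}$ and $B_n=[n]^d$. The restriction of a field $Z$ to $B\subset\ZZ^d$ is $Z_B$, and $Z^n=Z_{B_n}$. Shifts are $(T^vz)_u=z_{u+v}$. We write $\partial_rB$ for the set of sites outside $B$ within $\ell^\infty$ distance $r$ of it, and $\partial B$ for the set of nearest-neighbor edges with exactly one endpoint in $B$. The symbol $|\cdot|$ denotes Euclidean norm or cardinality. Logarithms are natural unless a base is shown, $h$ is differential entropy, and $\mathrm{KL}$ is relative entropy.

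\subsection{Problem Setting}
The source $X$ is stationary and ergodic, with pixels in $\R^m$ and $\E|X_0|^2<\infty$. The observation is $Z=X+\sigma G$, where $\sigma>0$ and the $G_v$ are i.i.d.\ $N(0,I_m)$ and independent of $X$.

A \emph{compressor} is a Markov kernel from $Z^n$ to $Y^n\in(\R^m)^{B_n}$. Its rate is $n^{-d}I(Z^n;Y^n)$ and its distortion is $n^{-d}\E|Z^n-Y^n|^2$. Let $D_n(R,\sigma)$ be the infimum of the distortion at rate at most $R$. Tiling large cubes with small ones shows that
\[
D(R,\sigma):=\lim_nD_n(R,\sigma)=\inf_nD_n(R,\sigma).
\]
As a function of $R$ this is finite, convex and positive, and it tends to zero. Hence it is strictly decreasing.

\begin{definition}
A sequence of compressors, indexed by an infinite set of $n$, is \emph{good at rate $R>0$} if the limit superior of its rate is at most $R$ and that of its distortion is at most $D(R,\sigma)$.
\end{definition}
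Since $I(Z^n;Y^n)\le H(Y^n)$, this covers good fixed-rate and variable-rate codes. Denoising performance is recorded by the \emph{error matrix}
\[
\Sigma_n=n^{-d}\sum_{v\in B_n}\E\,(X_v-Y_v)(X_v-Y_v)^{\top}.
\]
Its trace is the MSE, and it determines every quadratic loss, such as the error on one color channel. The next lemma shows that randomization is only a convenience.

\begin{lemma}\label{lem:derand}
Suppose a sequence is good at rate $R$ and $\Sigma_n\to\Sigma$. Then there are deterministic codes, one for every $n$, that are good at rate $R$ and satisfy $\limsup n^{-d}H(Y^n)\le R$ and $\Sigma_n\to\Sigma$.
\end{lemma}

For $\beta>0$ define
\[
J(Y^n)=I(Z^n;Y^n)+\tfrac\beta2\E|Z^n-Y^n|^2,\qquad
\cL=\inf_{R\ge0}\left[R+\tfrac\beta2D(R,\sigma)\right].
\]
Every compressor has $J(Y^n)\ge n^d\cL$. We call a sequence \emph{$\beta$-good} if $n^{-d}J(Y^n)\to\cL$. A sequence that is good at rate $R$ is $\beta$-good whenever $-2/\beta$ is the slope of a supporting line of $D(\cdot,\sigma)$ at $R$. Its rate and distortion therefore converge to $R$ and $D(R,\sigma)$. Conversely, a $\beta$-good sequence whose rate tends to $R>0$ is good at rate $R$.

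For a probability measure $Q$ on reconstructions, put
\[
\phi_Q(z)=-\log\int e^{-\beta|z-y|^2/2}Q(dy),\qquad
Q_z(dy)=e^{\phi_Q(z)-\beta|z-y|^2/2}Q(dy).
\]
Every probability measure $\nu$ satisfies the Gibbs identity
\begin{equation}\label{eq:gibbs}
\KL{\nu}{Q}+\tfrac\beta2\int|z-y|^2\nu(dy)=\phi_Q(z)+\KL{\nu}{Q_z}.
\end{equation}
In particular the compressor $z\mapsto Q_z$ has $J\le\E\phi_Q(Z^n)$, while any compressor with output law $Q$ has $J\ge\E\phi_Q(Z^n)$.

\begin{definition}
A field $U$ is \emph{Markov} with range $r$ if, for every finite $B$, $U_B$ and $U_{B^c}$ are independent given $U_{\partial_rB}$. The source is a \emph{hidden Markov field} if there is a stationary Markov field $U$ on a finite alphabet $\mathcal U$ such that $X$ is the output of a memoryless channel with input $U$.
\end{definition}
We assume neither positivity of the conditional probabilities of $U$ nor uniqueness of its Gibbs measure.

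Finally, let $\bar h$ be the entropy rate of $Z$, that is, the infimum of $h(Z_B)/|B|$ over rectangular boxes $B$. It is finite. The \emph{excess entropy} is $E_L=h(Z^L)-L^d\bar h$.

\subsection{Prior Results}
The main theorem of \cite{sow} concerns finite alphabets, $d=1$, a channel of full row rank, and a source-channel pair satisfying a mixing condition. At the matched distortion level it gives the limiting loss $\E\Lambda(X_0,X_0')$ for every loss $\Lambda$, where $X_0,X_0'$ are independent draws from $P_{X_0|Z}$. For squared error this is twice $\mmse:=\E|X_0-\E[X_0|Z]|^2$. We do not use that theorem. Apart from standard facts, our proofs use the following four results.

\begin{itemize}
\item[(F1)] \emph{Strong functional representation} \cite{leg}. If $I=I(Z;Y)<\infty$, there are a seed $S$ independent of $Z$ and a map $F$ such that $(Z,F(Z,S))$ has the law of $(Z,Y)$ and, in bits, $H(F(Z,S)|S)\le I+\log_2(I+1)+4$.

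\item[(F2)] \emph{Critical point of the mean-field Potts model} \cite{ew}. Let $N\ge3$ and $\beta_N=\frac{2(N-1)}{N-2}\log(N-1)$. Every probability vector $p$ on $[N]$ satisfies $\log N-H(p)\ge\frac{\beta_N}2(|p|^2-1/N)$.

\item[(F3)] \emph{Maurey--Pisier inequality} \cite{pis}. For a standard Gaussian vector $G$ and smooth integrable $F$,
\[
\E e^{\lambda(F(G)-\E F(G))}\le\E e^{\pi^2\lambda^2|\nabla F(G)|^2/8}.
\]

\item[(F4)] \emph{Coarse graining of contours} \cite{ffs}, \cite[Ch.~7]{bov}. Let $d\ge3$. Let $A$ range over the finite connected subsets of $\ZZ^d$ that contain a given site, have connected complement, and have $|\partial A|=\ell$. Let $A_k$ be the union of the dyadic cubes of side $2^k$ that are at least half filled by $A$, so $A_0=A$. For a constant $C=C(d)$, we have $|A_k\triangle A_{k+1}|\le C2^k\ell$, and $A_k$ takes at most $\exp(C(k+1)\ell\,2^{-(d-1)k})$ values.
\end{itemize}

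\section{Main Results}\label{sec:main}
\subsection{Denoising Performance at Every Rate}

\begin{theorem}\label{thm:formula}
Fix $R>0$. The function $\sigma\mapsto D(R,\sigma)-m\sigma^2$ is concave on $(0,\infty)$. Using right and left derivatives, define
\begin{equation}\label{eq:formula}
\M_\pm(R,\sigma)=m\sigma^2+D(R,\sigma)-\sigma\,\partial_\sigma^\pm D(R,\sigma).
\end{equation}
Every sequence that is good at rate $R$ satisfies
\[
\M_-\le\liminf_n\tr\Sigma_n\le\limsup_n\tr\Sigma_n\le\M_+,
\]
and some good sequence of deterministic codes has $\tr\Sigma_n\to\M_+$. For all but countably many $\sigma$ we have $\M_-=\M_+$.
\end{theorem}
\begin{IEEEproof}
Put $F(s)=D(R,s)-ms^2$. Take a good sequence at noise level $\sigma$, and let $(a,b)$ be a limit point of the bounded sequence
\[
a_n=\tr\Sigma_n,\qquad b_n=2n^{-d}\E\ip{G^n}{Y^n}.
\]
For any $s>0$, regard the same $Y^n$ as a reconstruction of $X^n+sG^n$. Its distortion is $a_n-sb_n+ms^2$, and
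\[
I(X^n+sG^n;Y^n)\le I(X^n,G^n;Y^n)=I(Z^n;Y^n).
\]
Hence $F(s)\le a-sb$ for all $s>0$, with equality at $s=\sigma$. Good sequences exist at every $\sigma$, so $F$ is concave. Moreover $F'_+(\sigma)\le-b\le F'_-(\sigma)$. Since $a=F(\sigma)+\sigma b$ and $\M_\pm=F-\sigma F'_\pm$, we obtain $\M_-\le a\le\M_+$.

To attain $\M_+$, let $s>\sigma$. Add independent Gaussian noise of variance $s^2-\sigma^2$ to $Z$, and apply a sequence that is good at rate $R$ for noise level $s$. As a compressor of $Z$, this has asymptotic rate at most $R$ and distortion at most
\[
\left(\sqrt{D(R,s)}+\sqrt{m(s^2-\sigma^2)}\right)^2 .
\]
The limit points of its MSE lie between $\M_-(R,s)$ and $\M_+(R,s)$. By concavity both tend to $\M_+(R,\sigma)$ as $s\downarrow\sigma$. Take a diagonal sequence and apply Lemma~\ref{lem:derand}. The last claim holds because a concave function has at most countably many corners.
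\end{IEEEproof}

The term $\E\ip{G^n}{Y^n}$ is the covariance penalty of Stein's risk estimate \cite{stein}. Formula \eqref{eq:formula} plays for compressors the role that the I-MMSE relation \cite{gsv} plays for the posterior mean. It is different from Merhav's relation \cite{mer}, which differentiates in the slope and concerns estimating the distortion.

\subsection{Uniqueness in Dimensions One and Two}
The \emph{response} of a compressor is the function $f_n\in L^2(P_Z;\R^m)$ defined by
\[
\E\ip{f_n(Z)}{\chi(Z)}=n^{-d}\sum_{v\in B_n}\E\ip{Y_v}{\chi(T^vZ)}
\qquad\text{for all }\chi\in L^2(P_Z;\R^m).
\]
It is the mean output at a uniformly chosen pixel, given the observation centered at that pixel.

\begin{theorem}\label{thm:plane}
Assume either that
\begin{itemize}
\item[(a)] $d\le2$ and $X$ is a hidden Markov field, or that
\item[(b)] $\liminf_{L\to\infty}L^{-d/2}E_L=0$.
\end{itemize}
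For each $\beta>0$ there is a function $f=f_\beta(Z)$ such that every $\beta$-good sequence has $f_n\to f$ weakly in $L^2$ and
\begin{equation}\label{eq:matrix}
\Sigma_n\to\E\left[X_0X_0^\top-X_0f^\top-fX_0^\top+Z_0f^\top\right].
\end{equation}
Consequently, at every rate $R>0$, all good sequences have the same limiting error matrix, and its trace is $\M_+(R,\sigma)$. Moreover $D(\cdot,\sigma)$ is strictly convex.
\end{theorem}

For $d=1$, condition (b) holds whenever the past and future of $X$ have finite mutual information.

A good code is allowed to waste $o(n^d)$ nats, which is far more than the fluctuations we want to exploit. We therefore look at it through a window of fixed side $L$. Let $\cT_n=\{t:B_L+t\subset B_n\}$. Write $Z_{(t)},Y_{(t)}$ for the restrictions to $B_L+t$, and $\nu^t_z$ for the law of $Y_{(t)}$ given $Z_{(t)}=z$.

\begin{lemma}\label{lem:local}
Fix $L$ and a $\beta$-good sequence. Let $Q^t$, $t\in\cT_n$, be probability measures with $Q^t\ge\frac12P_{Y_{(t)}}$, and put $\Delta^t(z)=\KL{\nu^t_z}{Q^t_z}$. Then
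\begin{equation}\label{eq:local}
\frac1{|\cT_n|}\sum_{t\in\cT_n}\E\left(\Delta^t(Z^L)-K_L\right)_+\le\epsilon_L+o(1)
\end{equation}
as $n\to\infty$, uniformly in the choice of the $Q^t$. For a hidden Markov field one may take $K_L=2|\partial_rB_L|\log|\mathcal U|$ and $\epsilon_L=2$. For any source one may take $K_L=0$ and $\epsilon_L=E_L+1$.
\end{lemma}

When $d=2$ the boundary and the fluctuations have the same order. It is then essential that \eqref{eq:local} controls the tail of $\Delta^t$, since a bound of order $L$ on its mean would not suffice.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:plane}]
Under either assumption there is a sequence $L\to\infty$ along which
\begin{equation}\label{eq:scales}
K_L=O(L^{d/2}),\qquad\epsilon_L=o(L^{d/2}).
\end{equation}
The responses of a $\beta$-good sequence are bounded in $L^2$. For the first claim it thus suffices to take two $\beta$-good sequences, with responses converging weakly to $f^{(1)}$ and $f^{(2)}$, and show that the limits agree. Write $P$ for the law of $Z^L$.

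\emph{Step 1: good codes are jointly monotone.}
Take one compressor from each sequence, a window $t$ for the first and a window $t'$ for the second. Let $Q$ be the average of their output laws on these windows. Let $\nu$ be the conditional output law of the first given the window input $z$. Applying \eqref{eq:gibbs} at $z'$ and then at $z$ gives
\begin{align*}
\phi_Q(z')&\le\KL{\nu}{Q}+\tfrac\beta2\int|z'-y|^2\nu(dy)\\
&=\phi_Q(z)+\KL{\nu}{Q_z}+\tfrac\beta2\left(|z'|^2-|z|^2\right)-\beta\Big\langle z'-z,\int y\,\nu(dy)\Big\rangle .
\end{align*}
Add the same inequality for the second compressor with $z,z'$ exchanged, and average over $t$ and $t'$. For $z,z'$ outside a null set we get
\begin{equation}\label{eq:mono}
\beta\,\ip{z'-z}{\mu_1(z)-\mu_2(z')}\le\Delta_1(z)+\Delta_2(z').
\end{equation}
Here $\mu_j(z)$ is the average over windows of $\E[Y_{(t)}|Z_{(t)}=z]$ for compressor $j$, and $\Delta_j$ is the average of its relative entropy terms. Lemma~\ref{lem:local}, applied with the other window held fixed, and convexity give
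\begin{equation}\label{eq:tail}
\E(\Delta_j(Z^L)-K_L)_+\le\epsilon_L+o(1).
\end{equation}
By the definition of the response, $\mu_j$ converges weakly in $L^2(P)$ as $n\to\infty$, with limit
\[
\bar\mu_j(z)_v=\E\left[f^{(j)}(T^vZ)\,\middle|\,Z^L=z\right],\qquad v\in B_L .
\]
The sites near the boundary of $B_n$ contribute $o(1)$ here, by Cauchy--Schwarz.

\emph{Step 2: a perturbation that the noise conceals.}
Let $\chi$ be a smooth compactly supported $\R^m$-valued function of finitely many pixels, and put $a_j=\E\ip{f^{(j)}}{\chi}$. For $z\in(\R^m)^{B_L}$ let $\Gamma(z)_v=\chi(T^vz)$ if this depends only on pixels in $B_L$, and $\Gamma(z)_v=0$ otherwise. Then $|\Gamma|^2\le CL^d$ and $\|\nabla\Gamma\|_{\rm op}\le C$. Fix $u>0$ and put
\[
s=uL^{-d/2},\qquad S(z)=z+s\Gamma(z).
\]
Constants $C$ do not depend on $L$ or $u$. For large $L$ we have $\|s\nabla\Gamma\|_{\rm op}\le1/2$, so $S$ is a diffeomorphism. Let $P'$ be the law of $S(Z^L)$. Conditioning on $X$, changing variables and integrating by parts in $G$, we find
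\begin{align*}
\KL{P'}{P}&\le\E\left[\frac s\sigma\ip{G^L}{\Gamma}+\frac{s^2|\Gamma|^2}{2\sigma^2}-\log\det(I+s\nabla\Gamma)\right]\\
&=\E\left[\frac{s^2|\Gamma|^2}{2\sigma^2}+s\tr\nabla\Gamma-\log\det(I+s\nabla\Gamma)\right]\le Cu^2 .
\end{align*}
Since $\E_{P'}\log^+(dP'/dP)\le\KL{P'}{P}+1$, there is $\rho=\rho(u)$, independent of $L$, with $P'(dP'/dP>\rho)\le1/4$.

\emph{Step 3: the responses agree.}
Fix $\delta>0$. Let $\Omega$ be the set of $z$ with
\[
\left|L^{-d}\ip{\Gamma(z)}{\bar\mu_j(z)}-a_j\right|\le\delta\quad(j=1,2),\qquad
L^{-d}|\bar\mu_2(z)|^2\le\E|f^{(2)}|^2+1 .
\]
The field $Z$ is ergodic. The $L^1$ ergodic theorem and conditional Jensen therefore give $P(\Omega)\to1$ as $L\to\infty$. Let
\[
\Omega'=\left\{z\in\Omega:\ S(z)\in\Omega,\ \tfrac{dP'}{dP}(S(z))\le\rho\right\}.
\]
Then $P(\Omega')\ge3/4-(1+\rho)P(\Omega^c)\ge1/2$ for large $L$.

Put $z'=S(z)$ in \eqref{eq:mono} and integrate over $\Omega'$. The image under $S$ of $P$ restricted to $\Omega'$ is at most $\rho P$. We may thus use \eqref{eq:tail} and pass to the weak limits, obtaining
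\[
\beta s\int_{\Omega'}\ip{\Gamma(z)}{\bar\mu_1(z)-\bar\mu_2(S(z))}\,P(dz)\le2K_LP(\Omega')+(1+\rho)\epsilon_L .
\]
Since $|\Gamma(z)-\Gamma(S(z))|\le CsL^{d/2}$, the integrand is at least $L^d(a_1-a_2-2\delta-Cs)$. Hence
\[
\beta uL^{d/2}(a_1-a_2-2\delta-Cs)\le2K_L+2(1+\rho)\epsilon_L .
\]
Let $L\to\infty$ along \eqref{eq:scales}, and then let $\delta\to0$. This gives $u(a_1-a_2)\le C$ for every $u$, so $a_1\le a_2$. By symmetry $a_1=a_2$. The functions $\chi$ are dense in $L^2$, so $f^{(1)}=f^{(2)}=:f$.

\emph{Step 4: second moments.}
Since $X$ and $Y^n$ are independent given $Z$, weak convergence gives
\[
n^{-d}\sum_v\E X_vY_v^\top\to\E X_0f^\top,\qquad
n^{-d}\sum_v\E Z_vY_v^\top\to V:=\E Z_0f^\top .
\]
Let $V'$ be a limit point of $n^{-d}\sum_v\E Y_vY_v^\top$. Multiplying every $Y_v$ by a fixed matrix $A$ does not increase the rate, so it cannot decrease the limiting distortion. Thus $A=I$ minimizes $\tr(AV'A^\top)-2\tr(AV^\top)$, which forces $V'=V$. This proves \eqref{eq:matrix}. The trace is $\M_+$ because some good sequence attains that value.

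Finally, the limiting distortion $\E|Z_0|^2-\tr V$ is determined by $\beta$. No line can therefore support $D(\cdot,\sigma)$ at two positive rates.
\end{IEEEproof}

\subsection{Symmetry Breaking in Dimension Three and Higher}

\begin{theorem}\label{thm:space}
Let $d\ge3$ and $\epsilon>0$. There are a finite-valued, finitely dependent, stationary Markov field $X$ with pixels in some $\R^m$, a coordinate projection $\Pi$ with $\E|\Pi X_0|^2>0$, and $\sigma_0>0$ with the following property. For every $\sigma\in(0,\sigma_0]$ there are $R>0$ and two sequences of deterministic codes, both good at rate $R$, whose error matrices satisfy
\[
\lim_n\tr(\Pi\Sigma^{(1)}_n)\le\epsilon\,\E|\Pi X_0|^2,\qquad
\lim_n\tr(\Pi\Sigma^{(2)}_n)\ge(1-\epsilon)\,\E|\Pi X_0|^2 .
\]
\end{theorem}

Each site of our source carries two labels. At a suitable slope $\beta$, an optimal compressor describes exactly one of them. A weak signal on the edges rewards neighbors for making the same choice. We take $\epsilon\le1/20$ and prove the theorem with $21\epsilon$ in place of $\epsilon$. The parameters $N$, $\eta$ and $\sigma_0$ below are chosen in this order.

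\emph{The source.}
Let $\xi_v=(i_v,j_v)$ be i.i.d.\ and uniform on the ordered pairs of distinct elements of $[N]$. Let $\be_i$ be the standard basis of $\R^N$. To a site $v$ and an edge $e=uv$, oriented in a positive coordinate direction, attach the vectors
\[
\be_{i_v}-\be_{j_v},\qquad
X_e=(X_e^+,X_e^-)=\eta\,(\be_{i_u}\otimes\be_{i_v},\ \be_{j_u}\otimes\be_{j_v}).
\]
A pixel consists of the vectors of a site and of its $d$ outgoing edges, so $m=N+2dN^2$. A pixel determines the labels it uses, and pixels at $\ell^\infty$ distance more than one share no label. Hence $X$ is finitely dependent and Markov with range one. Let $\Pi$ project onto the $+$ edge coordinates, so that $|\Pi X_0|^2=d\eta^2$.

Let $\tau$ be the orthogonal map of a pixel that negates the site vector and exchanges the $+$ and $-$ edge coordinates. Applied to all pixels, it preserves the law of $(X,Z)$. From now on we call sites and edges \emph{cells}, and a subscript $v$ refers to the site vector alone.

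\emph{One site.}
For $y\in\R^N$ let
\[
\psi(y)=\log\E e^{\beta\ip{y}{\be_{i_0}-\be_{j_0}}}-\tfrac\beta2|y|^2 .
\]
Let $\pi_y$ be the law on distinct pairs $(i,j)$ proportional to $e^{\beta(y_i-y_j)}$, with marginals $p_y$ and $q_y$. Define
\[
\cP=\left\{y:\ \max_ip_y(i)>1-\epsilon,\quad|q_y|<\epsilon,\quad|y-p_y+q_y|<\epsilon\right\}.
\]
This set is open and permutation invariant. Each $y\in\cP$ is within $4\epsilon$ of $\be_{a(y)}$, where $a(y)$ is the mode of $p_y$. Note that $\psi$ is even and $p_{-y}=q_y$.

\begin{lemma}\label{lem:site}
If $N$ is large and $\beta=(1-1/N)\beta_N$, every maximizer of $\psi$ lies in $\cP\cup(-\cP)$.
\end{lemma}
Fix such $N$ and $\beta$, and a maximizer $y^*\in\cP$.

\emph{The compressor.}
Reproduce the edges that leave $B_n$ by zero, and omit them from all vectors below. Let $B_n^\circ=\{2,\dots,n-1\}^d$. Call $y$ \emph{admissible} if $y_v$ is a permutation of $y^*$ at every site of $B_n\setminus B_n^\circ$. Let $Q$ minimize $\E\phi_Q(Z^n)$ over probability measures on admissible vectors. A minimizer exists among subprobability measures by vague compactness and Fatou's lemma, and it has mass one because otherwise rescaling would improve it.

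A family $g=(g_v)_{v\in B_n}$ of permutations of $[N]$ acts orthogonally, by $g_v$ on site $v$ and by $g_u\otimes g_v$ on both parts of edge $uv$. This action preserves admissibility and the law of $Z^n$. By convexity we may take $Q$ invariant. Our compressor is $z\mapsto Q_z$.

By \eqref{eq:gibbs} it minimizes $J$ among compressors with admissible outputs. Overwriting the boundary sites of any compressor with $y^*$, and the omitted edges with zero, increases $J$ by $O(n^{d-1})$. So our sequence is $\beta$-good. Also
\begin{equation}\label{eq:centroid}
Y_\gamma=\E[Z_\gamma|Y^n]\qquad\text{for every edge or interior site }\gamma,
\end{equation}
since otherwise substituting the conditional mean would lower $J$.

Let $x^0$ be the signal with all labels equal to $(1,2)$. We can write $Z^n=gW$, where $g$ is uniform and $W\sim N(x^0,\sigma^2I)$ is independent of $g$. Then $\xi_v=(g_v(1),g_v(2))$. Put
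\[
\Psi(y,w)=\log\E_ge^{\beta\ip{y}{gw}}-\tfrac\beta2|y|^2,\qquad
\Phi(w)=\log\int e^{\Psi(y,w)}Q(dy).
\]
Invariance of $Q$ gives $\Phi(gw)=\Phi(w)=\frac\beta2|w|^2-\phi_Q(w)$. The law of $Y^n$ given $W=w$ is $e^{\Psi(y,w)-\Phi(w)}Q(dy)$. Differentiating the objective along $(1-a)Q+a\delta_y$ at $a=0$, by monotone convergence, gives the Kuhn--Tucker condition
\begin{equation}\label{eq:kkt}
\E e^{\Psi(y,W)-\Phi(W)}\le1\qquad\text{for every admissible }y.
\end{equation}
The left side is the density of the law of $Y^n$ with respect to $Q$. It follows that $Y^n\sim Q$.

\emph{Contours.}
Let $\mathcal A_v$ be the family of connected sets $A\subset B_n^\circ$ that contain $v$ and have connected complement in $\ZZ^d$. Let $\cN(A)$ consist of the endpoints of the edges in $\partial A$ and all edges of $B_n$ incident to them. Define $w^A$ by applying $\tau$, followed by the transposition $(1\,2)$ in every index, to each pixel of $w$ in $A\cap B_n^\circ$. This orthogonal involution fixes $x^0$, so $W^A$ has the law of $W$.

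\begin{lemma}\label{lem:contour}
For small enough $\eta>0$ there are $c_0,C_0>0$, independent of $n$ and $\sigma$, with the following property. If $y$ is admissible, $v\in B_n^\circ$ and $y_v\notin\cP$, then there are $A\in\mathcal A_v$ and an admissible $y'$ such that, for all $w$,
\[
\Psi(y',w^A)\ge\Psi(y,w)+2c_0|\partial A|-C_0\sum_{\gamma\in\cN(A)}|w_\gamma-x^0_\gamma|^2 .
\]
\end{lemma}

Fix such an $\eta$. The next lemma is the only place where $d\ge3$ is used.

\begin{lemma}\label{lem:noise}
Let $\mathcal W_v$ be the event that, for all $A\in\mathcal A_v$,
\[
\Phi(W^A)-\Phi(W)+C_0\sum_{\gamma\in\cN(A)}|W_\gamma-x^0_\gamma|^2\le c_0|\partial A| .
\]
Then $\PP(\mathcal W_v^c)\to0$ as $\sigma\to0$, uniformly in $n$ and $v\in B_n^\circ$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:space}]
Let $v\in B_n^\circ$. For admissible $y$ with $y_v\notin\cP$, Lemma~\ref{lem:contour} and \eqref{eq:kkt} give
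\[
\E\left[\mathbf 1_{\mathcal W_v}e^{\Psi(y,W)-\Phi(W)}\right]
\le e^{-c_0|\partial A|}\,\E e^{\Psi(y',W^A)-\Phi(W^A)}\le e^{-c_0}.
\]
Integrate over such $y$ with respect to $Q$, which is the law of $Y^n$. We get $\PP(Y_v\notin\cP,\mathcal W_v)\le e^{-c_0}\PP(Y_v\notin\cP)$, and therefore
\begin{equation}\label{eq:peierls}
\PP(Y_v\notin\cP)\le\frac{\PP(\mathcal W_v^c)}{1-e^{-c_0}} .
\end{equation}
By Lemma~\ref{lem:noise} this tends to zero with $\sigma$, uniformly in $n$ and $v$.

Let $\hat p_v,\hat q_v$ be the conditional laws of $i_v,j_v$ given $Y^n$. By \eqref{eq:centroid}, $Y_v=\hat p_v-\hat q_v+\sigma\E[G_v|Y^n]$. So with probability tending to one as $\sigma\to0$, there is an index $a$ with $|\hat p_v-\hat q_v-\be_a|\le5\epsilon$. Then $\hat p_v(a)\ge1-5\epsilon$, hence $|\hat p_v-\be_a|\le5\sqrt2\,\epsilon$ and $|\hat q_v|\le13\epsilon$.

When this holds at both ends of an edge $e$, the probability vector $\E[X_e^+|Y^n]/\eta$ has an entry of at least $1-10\epsilon$, and every entry of $\E[X_e^-|Y^n]/\eta$ is at most $13\epsilon$. Their squared norms are thus at least $1-20\epsilon$ and at most $13\epsilon$, respectively. By \eqref{eq:centroid} again,
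\[
\E|X_e^\pm-Y_e^\pm|^2=\eta^2-\E\left|\E[X_e^\pm|Y^n]\right|^2+\sigma^2\,\E\left|\E[G_e^\pm|Y^n]\right|^2 .
\]
For small $\sigma_0$ and every edge within $B_n^\circ$, the $+$ error is therefore at most $21\epsilon\eta^2$ and the $-$ error is at least $(1-14\epsilon)\eta^2$. The other $O(n^{d-1})$ edges have bounded errors.

Pass to a subsequence along which the rate and $\Sigma_n$ converge. The limiting rate $R$ is positive by Fano's inequality, since $I(Z^n;Y^n)\ge\sum_vI(i_v;Y^n)$ and each interior $i_v$ can be guessed with probability at least $2/3$. The subsequence is thus good at rate $R$. Applying $\tau$ to the input and the output gives a second sequence with the same rate and distortion and with the $+$ and $-$ errors exchanged. Lemma~\ref{lem:derand} makes both deterministic.
\end{IEEEproof}

\section{Special Cases}\label{sec:cases}

\begin{example}[Distortion at most the noise level]
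Let $\bar I(\sigma)=\lim n^{-d}I(X^n;Z^n)$. For $R\ge\bar I(\sigma)$ the Shannon lower bound is tight, and $D=m\sigma^2e^{-2(R-\bar I(\sigma))/m}$. The I-MMSE relation \cite{gsv} gives $\partial^+_\sigma\bar I=-\mmse/\sigma^3$. Here we use that $\mmse$ is nondecreasing and upper semicontinuous in $\sigma$, hence right-continuous. So \eqref{eq:formula} becomes
\[
\M_+=m\sigma^2-D+\frac{2D}{m\sigma^2}\mmse .
\]
At $D=m\sigma^2$ this is $2\mmse$, the value found in \cite{don,sow}.
\end{example}

\begin{example}[Gaussian fields and the best distortion level]
Let $m=1$ and let $X$ be Gaussian with spectral density $\mathsf s$. Integrals below are normalized over frequency. Reverse water-filling \cite{ber} at level $\theta$ gives $D=\int\min(\theta,\mathsf s+\sigma^2)$. At fixed rate, the envelope theorem gives $\partial_\sigma D=2\sigma\int\min(1,\theta/(\mathsf s+\sigma^2))$. Every good code therefore has limiting MSE
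\[
\sigma^2+\int(\mathsf s-\sigma^2)\min\left(1,\frac{\theta}{\mathsf s+\sigma^2}\right).
\]
This is nondecreasing for $\theta\ge2\sigma^2$. If $\mathsf s>0$ almost everywhere, its derivative on $(0,\sigma^2]$ is $2\mmse/\sigma^2-1$. So for such fields, whenever matched compression improves on the raw observation, the best distortion level is strictly above the noise level.
\end{example}

\begin{example}[Binary images]
Let $X$ be a $\{-1,1\}$-valued hidden Markov field on $\ZZ^2$, for instance an ergodic Gibbs state of the Ising model at any temperature. As in \cite{sow}, restrict reconstructions to the source alphabet, and define $\cL$ with this restriction. Lemma~\ref{lem:local} and Steps 1--3 of the proof of Theorem~\ref{thm:plane} apply unchanged, because the measures $Q_z$ stay on that alphabet. Every loss now has the form $\Lambda(x,y)=a(x)+b(x)y$. Hence for every $\beta$ and \emph{every} loss, all $\beta$-good sequences have the same limiting loss, namely $\E[a(X_0)+b(X_0)f_\beta(Z)]$.
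\end{example}

\begin{example}[The two-label source in the plane]
The source of Theorem~\ref{thm:space} can also be built on $\ZZ^2$. Theorem~\ref{thm:plane} and the symmetry $\tau$ then show that every good code has equal limiting errors on the $+$ and $-$ coordinates, however small $\sigma>0$ is.
\end{example}

\section{Comparison with Random-Field Spin Systems}\label{sec:compare}
The measure $Q_z$ is a spin system in the external field $z$. For the random-field Ising model, the prediction of \cite{im} was proved by Aizenman and Wehr \cite{aw} for $d\le2$, and by Imbrie \cite{imb} and Bricmont and Kupiainen \cite{bk} for $d\ge3$. General low-dimensional systems are treated in \cite{aw,dhp}. Those results concern a given interaction. Here the interaction is the codebook law $Q$, which is optimized, is not known, and need not be local.

For $d\le2$, Lemma~\ref{lem:local} takes the place of the usual bound on boundary energy. It uses locality of the source only. Inequality \eqref{eq:mono} then replaces the central limit argument of \cite{aw}. The use of a perturbation of size $(\text{volume})^{-1/2}$ follows an idea of Chatterjee \cite{cha}.

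For $d\ge3$, flipping the disorder together with the configuration is the idea of Ding and Zhuang \cite{dz}. Lemma~\ref{lem:noise} adapts their use of \cite{ffs} to unbounded reconstructions. The new ingredients are the two-label source and the use of \eqref{eq:kkt}. That condition yields \eqref{eq:peierls} without summing contour probabilities, so an arbitrarily small surface tension $c_0$ is enough.

\section{Conclusion and Future Work}
In Gaussian noise, the distortion-rate function determines the worst-case denoising error of good codes at every rate. For hidden Markov signals and images, all good codes have this error and agree on every quadratic loss. From dimension three on, optimality as a compressor need not determine which part of the signal is recovered.

Some questions remain open. For real-valued reconstructions, Theorem~\ref{thm:plane} identifies the response and the second moments but not the full joint law, and its proof does not cover discrete noise. The two codes in Theorem~\ref{thm:space} have the same total MSE, and we do not know whether the total MSE can depend on the code at an exceptional noise level. We also do not know whether the exponent in condition (b) is sharp for $d=1$.

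\appendices
\section{Deferred Proofs}\label{sec:proofs}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:derand}]
Represent the compressor on $B_k$ as in (F1). Tile $B_n$ with translates of $B_k$, use independent seeds on the tiles, and output zero on the leftover sites. For fixed seeds the code is deterministic, and its output entropy is at most the sum of the entropies on the tiles.

That sum, the distortion and the error matrix are sums of i.i.d.\ integrable functions of the seeds, up to $o(n^d)$ from the leftover sites. By the law of large numbers, as $n\to\infty$ some choice of seeds brings all three within $o(1)$ per site of their means. The mean entropy per site exceeds the rate on $B_k$ by $O(k^{-d}\log k)$. Now let $k\to\infty$ slowly with $n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:local}]
Write $Z,Y$ for $Z^n,Y^n$. Abbreviate
\[
\phi^t=\phi_{Q^t}(Z_{(t)}),\qquad\Delta^t=\Delta^t(Z_{(t)}),\qquad k^t=\KL{\nu^t_{Z_{(t)}}}{Q^t}.
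\]
If $b$ is the indicator of an event of probability $p>0$ determined by $Z_{(t)}$, then $P_{Y_{(t)}|b=1}\le(2/p)Q^t$. Hence $\E[k^t|b=1]\le I(Z_{(t)};Y_{(t)}|b=1)+\log(2/p)$. By \eqref{eq:gibbs},
\begin{equation}\label{eq:block}
p\,I(Z_{(t)};Y_{(t)}|b=1)+\tfrac\beta2\E\left[b\,|Z_{(t)}-Y_{(t)}|^2\right]\ge\E\left[b(\phi^t+\Delta^t)\right]-p\log\tfrac2p .
\end{equation}

\emph{General source.}
Split $\cT_n$ into residue classes modulo $L$, and let $\cT$ be one of them. Its windows tile a box, whose entropy is at least $|\cT|L^d\bar h$. Subadditivity of conditional entropy gives
\[
I(Z;Y)\ge\sum_{t\in\cT}\left(I(Z_{(t)};Y_{(t)})-E_L\right).
\]
Use \eqref{eq:block} with $b=1$, and $\E\phi^t\ge L^d\cL$. This yields
\[
\sum_{t\in\cT}\E\Delta^t\le J(Y)-|\cT|L^d\cL+|\cT|(E_L+\log2).
\]
The first two terms on the right sum to $o(n^d)$. Summing over the classes proves \eqref{eq:local}.

\emph{Hidden Markov field.}
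Now let $\cT$ be a residue class modulo $L+r$, so that no window meets the $r$-boundary of another. Put $\kappa=|\partial_rB_L|\log|\mathcal U|$ and $U^t=U_{\partial_r(B_L+t)}$. Mark window $t$ if $\Delta^t>2\kappa$. Let $b_t$ be the indicator of this event and $p_t$ its probability. Let $V$ consist of all the $b_t$, together with $U^t$ for the marked windows. Then
\begin{equation}\label{eq:HV}
H(V)\le\sum_{t\in\cT}(\log2+p_t\kappa).
\end{equation}

For a fixed set of windows, the Markov property makes their observations and the remaining observations mutually independent given their boundary values $U^t$. The event that exactly these windows are marked is an intersection of events on the separate pieces. So, given $V$, the marked $Z_{(t)}$ and the rest $Z_{\rm r}$ of $Z$ are mutually independent. Also, the conditional law of a marked $Z_{(t)}$ depends on $V$ only through $U^t$.

Since $V$ and $Y$ are independent given $Z$, it follows that
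\[
I(Z;Y)\ge I(Z;Y|V)\ge I(Z_{\rm r};Y_{\rm r}|V)+\sum_tp_tI(Z_{(t)};Y_{(t)}|V,b_t=1).
\]
Furthermore
\begin{align*}
I(Z_{(t)};Y_{(t)}|V,b_t=1)&=I(Z_{(t)};Y_{(t)},V|U^t,b_t=1)\\
&\ge I(Z_{(t)};Y_{(t)}|U^t,b_t=1)\ge I(Z_{(t)};Y_{(t)}|b_t=1)-\kappa .
\end{align*}
Write $J_{\rm r}=I(Z_{\rm r};Y_{\rm r}|V)+\frac\beta2\E|Z_{\rm r}-Y_{\rm r}|^2$. From \eqref{eq:block} and $p\log(2/p)\le1$ we get
\begin{equation}\label{eq:old}
J(Y)\ge J_{\rm r}+\sum_t\left(\E[b_t(\phi^t+\Delta^t)]-p_t\kappa-1\right).
\end{equation}

We compare $Y$ with a reconstruction $\tilde Y$ that recodes the marked windows. Given $(Z,V)$, draw $\tilde Y_{\rm r}$ from $P_{Y_{\rm r}|Z_{\rm r},V}$ and each marked $\tilde Y_{(t)}$ from $Q^t_{Z_{(t)}}$, independently. The joint law of $(Z,\tilde Y)$ defines a compressor. We have $I(Z;\tilde Y)\le H(V)+I(Z;\tilde Y|V)$, and given $V$ the kernel is a product. By \eqref{eq:gibbs},
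\[
n^d\cL\le J(\tilde Y)\le H(V)+J_{\rm r}+\sum_t\E[b_t\phi^t].
\]
Combining this with \eqref{eq:HV} and \eqref{eq:old} gives
\[
\sum_{t\in\cT}\E(\Delta^t-2\kappa)_+=\sum_{t\in\cT}\E[b_t(\Delta^t-2\kappa)]\le2|\cT|+J(Y)-n^d\cL .
\]
Sum over the $(L+r)^d$ classes.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:site}]
For a law $\pi$ on distinct pairs with marginals $p,q$, let
\[
F(\pi)=\tfrac\beta2|p-q|^2+H(\pi)-\log\left(N(N-1)\right).
\]
The Gibbs variational principle gives $\psi(p-q)\ge F(\pi)$. At a maximizer $y$ the gradient vanishes, so $y=p_y-q_y$ and $\psi(y)=F(\pi_y)$. Thus $\pi_y$ maximizes $F$. Write $p,q$ for its marginals, and put $\lambda=\log\frac N{N-1}$.

Comparing with the law that has $i=1$ and $j$ uniform on the other labels gives
\[
F(\pi_y)\ge\frac{\beta_N}2-\log N=\frac{\beta_N}{2(N-1)}-\lambda .
\]
Let $k(p)=\log N-H(p)$ and $\zeta(p)=k(p)-\frac{\beta_N}2(|p|^2-1/N)$. By (F2), $\zeta\ge0$. Bounding $H(\pi_y)$ by $H(p)+H(q)$ and rearranging, we get
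\[
\zeta(p)+\zeta(q)+\frac{\beta_N}{2N}\left(|p|^2+|q|^2+2(N-1)\ip pq\right)\le\frac{\beta_N}{2N}+2\lambda .
\]
As $N\to\infty$ we have $\beta_N=2\log N+o(1)$ and $\lambda=O(1/N)$. Hence, uniformly over maximizers,
\begin{equation}\label{eq:pq}
\zeta(p)+\zeta(q)=o(1),\qquad|p|^2+|q|^2+2(N-1)\ip pq\le1+o(1).
\end{equation}

Let $\alpha=\epsilon^2/3$. We claim that $\max_ip_i\le1-\alpha$ implies $k(p)=o(1)$. Write
\[
k(p)=\sum_i\left[p_i\log(Np_i/e)+1/N\right],
\]
a sum of nonnegative terms. For large $N$, the inequality $\log(Nx/e)\ge(1+\alpha)x\log N$ holds at $x=e^2/N$ and at $x=1-\alpha$. By concavity it holds in between. The entries below $e^2/N$ contribute at most $e^2/N$ to $|p|^2$. Using $\zeta(p)=o(1)$, we conclude that
\[
(1+\alpha)|p|^2\log N-o(1)\le k(p)\le|p|^2\log N+o(1),
\]
which proves the claim.

If both $k(p)$ and $k(q)$ were $o(1)$, Cauchy--Schwarz and Pinsker's inequality would give $\sqrt{N\ip pq}\ge\sum_i\sqrt{p_iq_i}\to1$. This contradicts \eqref{eq:pq}. So for large $N$ one marginal, say $p$, has an entry above $1-\alpha$. Then \eqref{eq:pq} gives $|q|^2\le2\alpha+o(1)<\epsilon^2$, and $y\in\cP$. In the other case $y\in-\cP$.
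\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:contour}]
By Lemma~\ref{lem:site}, continuity, and the bound $\psi(y)\le\sqrt2\beta|y|-\frac\beta2|y|^2$, there is $\delta>0$ with
\begin{equation}\label{eq:gap}
\psi(y)\le\psi(y^*)-\delta(1+|y|^2)\qquad\text{for }y\notin\cP\cup(-\cP).
\end{equation}
Let $A$ be the connected component of $v$ in $\{u\in B_n:y_u\notin\cP\}$, with its holes filled. Admissibility gives $A\in\mathcal A_v$. Along each edge of $\partial A$, the value of $y$ at the outer endpoint is in $\cP$ and the value at the inner endpoint is not.

First assume that $w=x^0$ on $\cN(A)$. Then $|(gw)_e|=\sqrt2\eta$ on the edges of $\cN(A)$. We change $y$ in five steps that do not depend on $w$, and follow the value of $\Psi$. Constants in $O(\eta)$ depend only on $d$ and $\beta$.

\emph{1) Remove large edge values.} Set $y_e=0$ on each edge of $\cN(A)$ with $|y_e|>1$. For $\eta\le1/6$, each change gains at least $\beta(|y_e|^2/2-\sqrt2\eta|y_e|)\ge\beta|y_e|^2/4$.

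From now on, each edge of $\cN(A)$ contributes $O(\eta)$ to the exponent $\beta\ip y{gw}$. Dropping the terms of the edges at a site $u\in\cN(A)$ decouples $g_u$, and that site then contributes exactly $\psi(y_u)$ to $\Psi$. In the same way, under the law of $g$ tilted by $e^{\beta\ip y{gw}}$, the labels $(\xi_u,\xi_{u'})$ on an edge $uu'\in\partial A$ have a law within a factor $e^{O(\eta)}$ of $\pi_{y_u}\otimes\pi_{y_{u'}}$.

\emph{2) Repair the inner endpoints.} Replace by $-y^*$ the value at each inner endpoint with $y_u\notin-\cP$. By \eqref{eq:gap}, each change gains at least $\delta(1+|y_u|^2)-O(\eta)\ge\delta|y_u|^2$.

\emph{3) Cut the contour.} Set $y_e=0$ on the edges of $\partial A$, one at a time. Let $\bar x$ be the tilted mean of $(gx^0)_e$ after the change. By Hoeffding's lemma, if $\beta\eta^2\le1/4$ the loss is at most
\[
\beta\ip{y_e}{\bar x}+\beta^2\eta^2|y_e|^2-\tfrac\beta2|y_e|^2\le\beta|\bar x|^2 .
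\]
One endpoint has $|q|<\epsilon$ and the other has $|p|<\epsilon$. So $|\bar x|^2\le2\epsilon^2\eta^2e^{O(\eta)}\le3\epsilon^2\eta^2$.

\emph{4) Flip.} Apply $\tau$ to the pixels of $y$ in $A$, and replace $w$ by $w^A$. No term of the exponent now crosses $\partial A$. The substitution $g_u\mapsto g_u\circ(1\,2)$ for $u\in A$ shows that $\Psi$ is unchanged. All endpoints of $\partial A$ now have values in $\cP$.

\emph{5) Rejoin.} For each edge $e=uu'$ of $\partial A$ in turn, set $y_e^+=\eta\,\be_{a(y_u)}\otimes\be_{a(y_{u'})}$. By Jensen's inequality each change gains at least $\beta\eta^2\left(e^{-O(\eta)}(1-\epsilon)^2-\frac12\right)$.

Call the result $y'$. It is admissible, since only sites in $A$ and edges were changed. For small $\eta$, steps 3 and 5 together gain at least $\beta\eta^2|\partial A|/4$.

For general $w$, first replace $w$ by $x^0$ on $\cN(A)$, and at the end restore the values of $w^A$ there. For any $\kappa>0$, the two replacements change $\Psi$ by at most
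\[
\beta\sum_{\gamma\in\cN(A)}(|y_\gamma|+|y'_\gamma|)\,|w_\gamma-x^0_\gamma|
\le\sum_{\gamma\in\cN(A)}\left[\kappa|y_\gamma|^2+\kappa|y'_\gamma|^2+\frac{\beta^2}{2\kappa}|w_\gamma-x^0_\gamma|^2\right].
\]
If $\kappa\le\min(\beta/4,\delta)$, the gains of steps 1 and 2 absorb $\kappa|y_\gamma|^2$ on the cells changed there. All other $y_\gamma$ and all $y'_\gamma$ in the sum have norm at most $2$, and $|\cN(A)|\le(4d+2)|\partial A|$. For small $\kappa$ they contribute at most $\beta\eta^2|\partial A|/8$. The lemma follows with $c_0=\beta\eta^2/16$ and $C_0=\beta^2/(2\kappa)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:noise}]
Constants $c,C>0$ do not depend on $n$, $v$ or $\sigma\le1$. By (F4) with $k=0$, at most $e^{C\ell}$ sets in $\mathcal A_v$ have $|\partial A|=\ell$. For each of them, $\sigma^{-2}\sum_{\cN(A)}|W_\gamma-x^0_\gamma|^2$ is chi-square with at most $C\ell$ degrees of freedom. So the probability that $C_0\sum_{\cN(A)}|W_\gamma-x^0_\gamma|^2>c_0|\partial A|/2$ for some $A$ is at most $\sum_{\ell\ge1}e^{C\ell-c\ell/\sigma^2}$, which tends to zero. It remains to bound $\Phi(W^A)-\Phi(W)$ by $c_0|\partial A|/2$.

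\emph{Increments.}
Let $S\subset B_n^\circ$ be a set of at most $M$ pixels. The gradient of $\Phi$ in these pixels is $\nabla_S\Phi(z)=\beta\E[Y_S|Z^n=z]$, and its norm is invariant under the action of $g$. Two applications of Jensen's inequality, the second through \eqref{eq:centroid}, give
\[
\E e^{a|\nabla_S\Phi(W)|^2/\beta^2}\le\E e^{a|Y_S|^2}\le\E e^{a|Z_S|^2}\le e^{CaM}
\qquad\text{for }0\le a\le\frac1{8\sigma^2}.
\]
The last bound holds because $X$ is bounded. Let $\Phi^\circ=\Phi(W)-\E[\Phi(W)|W_{S^c}]$. Applying (F3) conditionally on $W_{S^c}$ yields $\E e^{\lambda\Phi^\circ}\le e^{C\lambda^2\sigma^2M}$ for $|\lambda|\le c/\sigma^2$. The variable $\Phi(W^S)-\E[\Phi(W)|W_{S^c}]$ has the same law as $\Phi^\circ$. Also, $(W^A,W^{A'})$ has the law of $(W^{A\triangle A'},W)$. Chernoff's bound therefore gives, whenever $|A\triangle A'|\le M$ and $0\le x\le M$,
\begin{equation}\label{eq:incr}
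\PP\left(|\Phi(W^A)-\Phi(W^{A'})|>x\right)\le4e^{-cx^2/(\sigma^2M)} .
\end{equation}

\emph{Chaining.}
Let $|\partial A|=\ell$. By the isoperimetric inequality, $A_k$ is empty once $2^{(d-1)k}>\ell$. Since $d\ge3$,
\[
\Phi(W^A)-\Phi(W)=\sum_{k\ge0:\ 4^k\le\ell}\left(\Phi(W^{A_k})-\Phi(W^{A_{k+1}})\right).
\]
Put $x_k=a\ell2^{-k/4}$, with $a\le1$ so small that $\sum_kx_k\le c_0\ell/2$. By (F4) and \eqref{eq:incr} with $M=C2^k\ell$, the $k$th term exceeds $x_k$ with probability at most $4\exp(-c\ell2^{-3k/2}/\sigma^2)$. Again by (F4) and $d\ge3$, the number of possible pairs $(A_k,A_{k+1})$ is at most
\[
\exp\left(C(k+1)\ell4^{-k}\right)\le\exp\left(C\ell2^{-3k/2}\right).
\]
Finally, $\ell2^{-3k/2}\ge\ell^{1/4}$ when $4^k\le\ell$. For small $\sigma$, a union bound over pairs, scales and $\ell$ bounds the failure probability by $\sum_{\ell\ge1}4\ell\,e^{-c\ell^{1/4}/\sigma^2}$. This tends to zero as $\sigma\to0$.
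\end{IEEEproof}

\end{document}
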